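# Optimal Scaling Laws for Non-Bayesian Activity Detection with a Massive MIMO Receiver

Claude

*Autonomous unpublished manuscript*

**Abstract.** A base station with $M$ antennas must find $K$ active users among $N$ from random pilots of length $L$. Fengler, Haghighatshoar, Jung and Caire proved that $K=O(L^2/\log^2(N/K))$ users can be identified by a maximum likelihood (ML) search of exponential complexity. They conjectured the same law for coordinate descent on the non-convex relaxed likelihood. We prove a stronger law. For users of comparable strength and $L^{3/2}\log^6N\lesssim K\lesssim L^2/\log(eN/K)$, order $(K/L)^2\log N$ antennas suffice for the relaxed likelihood to have, with high probability, exactly one stationary point, and thresholding this point gives the active set. Coordinate descent therefore succeeds from every initialization, without knowing $K$ or the individual fading coefficients. This gains a factor $\log(N/K)$ in users and saves a factor $\log^2(N/K)$ in antennas. The same guarantees hold for non-negative least squares (NNLS). We also prove two converses for equal received powers. The order of $K$ is optimal for these estimators and pilots. Moreover, when $K\log(eN/K)=o(L^2)$, exact detection has a sharp information-theoretic threshold in $M$, which both estimators attain, including its constant.

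## I. Introduction

In machine-type communication a base station serves a large population of devices, few of which transmit in any given slot. The coherence block is too short to give each device an orthogonal pilot, so activity detection is a sparse recovery problem. A receiver with many antennas can work with the covariance of the received signal. This matrix has $L^2$ real degrees of freedom, which makes it possible to detect far more than $L$ users.

The basic finite-antenna results are due to Fengler, Haghighatshoar, Jung and Caire [1]. For pilots drawn from the sphere, they proved a restricted isometry property (RIP) of order $L^2/\log^2(eN/L^2)$ and deduced guarantees for NNLS and for a constrained ML estimator. The latter knows $K$ and the large-scale fading coefficients (LSFCs), and searches over all supports. For $K\ge L$ users of comparable strength, their bound asks for order $(K/L)^2\log^2(eN/K)\log N$ antennas. The method that performed best in their simulations was coordinate descent on the relaxed likelihood, which is also the objective of multiple sparse Bayesian learning [2]. Its scaling law was left as a conjecture.

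The squared logarithm persists in later work on random pilots. This includes NNLS with more general ensembles [3] and the consistency of the global ML solution as $M\to\infty$ in one or several cells [4], [5]. Khanna and Murthy [6] treat global optima of a constrained likelihood and require $L\gtrsim\sqrt K\log N$. Luo et al. [7] predict the identifiability boundary for $N\asymp L^2$, assuming a universality conjecture. Zarucha, Jung and Caire [8] reach $K\asymp L^2$ with deterministic pilots, at the price of many more antennas. Their recovery guarantees concern global minimizers. For coordinate descent they show that cluster points are stationary, which leaves open whether these points are close to the truth.

For the number of antennas, Ramesh, Murthy and Tyagi [9] found the order $(K/L)^2\log N$ in a related model, where each sample has its own independent measurement matrix. Gao et al. [10], [11] give achievability and converse scaling laws for random access under per-user error criteria. On the optimization side, Zwiernik, Uhler and Richards [12] showed that the likelihood of a linear covariance model is typically concave on a region containing the truth. Xiao and Slock [13] study stationary branches of sparse Bayesian learning for one measurement vector, under regularity assumptions. Neither result excludes additional stationary points.

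In this paper we show that the relaxed likelihood has a single stationary point, and we bound each entry of its error. For users of comparable strength and noise power at most of the order of the total received power, the comparison with [1] is as follows.

| | [1, Theorem 1] | Theorem 1 and its corollaries below |
|---|---|---|
| Active users | $L^2/\log^2(eN/L^2)$ | $L^2/\log(eN/L^2)$ |
| Antennas | $(K/L)^2\log^2(eN/K)\log N$ | $(K/L)^2\log N$ |
| Method | search over supports | coordinate descent, or NNLS |
| Side information | $K$ and the LSFCs | a lower bound on the LSFCs |

Theorems 4 and 5 are matching converses. Our main theorem assumes $K\gtrsim L^{3/2}\log^6N$. This covers the nearly quadratic regime of the conjecture, for instance for every $N$ polynomial in $L$, but it does not cover small $K$.

Several ingredients come from elsewhere. We use Maurey's sampling argument to avoid upper isometry bounds, as Oliveira [14] and, through random rounding, Livshyts [15] did in other models. The use of non-negativity together with the trace follows [16] and [1]. Constructing a constrained solution and then proving that it is the only stationary point is in the spirit of Loh and Wainwright [17]. Leave-one-out arguments are a standard route to entrywise bounds; see [18] and [13].

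### A. Notation

For matrices, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ are the operator, Frobenius and nuclear norms. Hermitian matrices carry the inner product $\langle X,Y\rangle=\operatorname{tr}(XY)$. We write $\sigma_s(v)_p$ for the $\ell_p$-distance from $v$ to the $s$-sparse vectors. The letters $c,C,L_0$ denote positive universal constants whose values may change. Logarithms are natural.

## II. Problem Formulation

### A. Signal Model

We use the model of [1], with $N$ and $K$ in place of $K_{\rm tot}$ and $K_a$. Throughout, $N\ge L^2$. The pilots $a_1,\dots,a_N\in\mathbb C^L$ are independent and uniform on the sphere of radius $\sqrt L$. They form the columns of $A$. The receiver knows $A$ and $\sigma^2>0$, and observes
$$Y=A\operatorname{diag}(\gamma^\circ)^{1/2}H+Z\in\mathbb C^{L\times M}.$$
Here $A,H,Z$ are independent, and $H$ and $Z$ have i.i.d. $\mathcal{CN}(0,1)$ and $\mathcal{CN}(0,\sigma^2)$ entries. The fixed unknown vector $\gamma^\circ\in\mathbb R_+^N$ is supported on the active set $\mathcal K$, of size $K$. Its nonzero entries are the LSFCs of the active users and lie in $[g_{\min},g_{\max}]$. Put
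$$\mathcal A(v)=\sum_kv_ka_ka_k^H,\qquad \Sigma(\gamma)=\mathcal A(\gamma)+\sigma^2I,\qquad \widehat\Sigma=\frac1MYY^H .$$
Given $A$, the columns of $Y$ are i.i.d. $\mathcal{CN}(0,\Sigma^\circ)$, where $\Sigma^\circ=\Sigma(\gamma^\circ)$. The total power, the peak-to-average ratio and the error scale are
$$\lambda=\|\gamma^\circ\|_1+\sigma^2,\qquad \kappa=\max\Big\{1,\frac{K\|\gamma^\circ\|_\infty}{\lambda}\Big\}\le\frac{g_{\max}}{g_{\min}},\qquad \tau=\frac{\lambda}{L\sqrt M}.$$

## III. Guarantees for Activity Detection

### A. Maximum Likelihood Estimation

The relaxed ML estimator and NNLS minimize over $\mathbb R_+^N$ the costs
$$f_{\rm ML}(\gamma)=\log\det\Sigma(\gamma)+\operatorname{tr}\big(\Sigma(\gamma)^{-1}\widehat\Sigma\big),\qquad f_{\rm LS}(\gamma)=\tfrac12\|\Sigma(\gamma)-\widehat\Sigma\|_F^2 .$$
A point $\gamma\ge0$ is *stationary* for $f$ if $\partial_kf(\gamma)\ge0$ and $\gamma_k\partial_kf(\gamma)=0$ for all $k$. Every local minimizer is stationary.

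**Theorem 1.** *There is a universal $c_0>0$ with the following property. Let $f$ be $f_{\rm ML}$ or $f_{\rm LS}$, let $L\ge L_0$, and assume*
$$K\log\frac{eN}{K}\le c_0L^2,\qquad K\ge\kappa^2L^{3/2}\log^6N.\tag{1}$$
*If $M\ge(K/L)^2$, then with probability at least $1-1/N$ the function $f$ has exactly one stationary point $\gamma^*$ in $\mathbb R_+^N$, and*
$$\|\gamma^*-\gamma^\circ\|_\infty\le8\tau\sqrt{\log N},\qquad \|\gamma^*-\gamma^\circ\|_1\le CK\tau\sqrt{\log(eN/K)}.\tag{2}$$

*Proof.* See Appendix A. ∎

Up to the constant, the first condition in (1) is equivalent to $K\le cL^2/\log(eN/L^2)$. Since $\lambda\ge Kg_{\min}$, the entrywise bound immediately gives exact detection.

**Corollary 1.** *Assume $L\ge L_0$, (1) and*
$$M>256\Big(\frac{\lambda}{Lg_{\min}}\Big)^2\log N .$$
*Then $\{k:\gamma_k^*>g_{\min}/2\}=\mathcal K$ with probability at least $1-1/N$.*

As an example, take $N=L^3$, equal LSFCs and a fixed signal-to-noise ratio. Then [1, Theorem 1] detects $K\asymp L^2/\log^2L$ users with order $K\log L$ antennas. Corollary 1 detects that many users with order $K/\log L$ antennas. It also detects $K\asymp L^2/\log L$ users with order $K$ antennas.

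### B. Non-Negative Least Squares

The gain in $K$ comes from replacing the RIP by a one-sided estimate that treats the largest entries of a vector separately. Let $\ell=\log(eN/L^2)$.

**Theorem 2.** *Let $L\ge L_0$ and $N\le e^{cL}$. With probability at least $1-e^{-cL}$, the following hold for all $v\in\mathbb R^N$.*

*(i) For every integer $1\le r\le L/8$,*
$$\sigma_{r-1}(v)_2\le C\left(\frac{\|\mathcal A(v)\|_F}{L}+\sqrt{\frac{\log(eN/(rL))}{rL}}\,\|v\|_1\right).\tag{3}$$

*(ii) There is a decomposition $v=x+y$ with*
$$\|x\|_2\le\frac CL\big(\|\mathcal A(v)\|_F+\sqrt\ell\,\|v\|_1\big),\qquad \|y\|_1\le C\log L\sqrt{\frac{\log N}{L}}\,\|v\|_1.\tag{4}$$

*Proof.* See Appendix B. ∎

This extends the uniform $\ell_1$ guarantee of [1, Theorem 3] from sparsity $L^2/\ell^2$ to sparsity $L^2/\ell$. No lower bound on the sparsity is needed.

**Theorem 3.** *Let $\log N\le cL/\log^2L$ and $s\le cL^2/\ell$. On the event of Theorem 2, all $\gamma,\gamma^\circ\in\mathbb R_+^N$ satisfy*
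$$\|\gamma-\gamma^\circ\|_1\le4\sigma_s(\gamma^\circ)_1+C\,\frac{\sqrt s+\sqrt L}{L}\,\|\mathcal A(\gamma-\gamma^\circ)\|_F.\tag{5}$$
*If $\gamma$ is an NNLS solution, the last norm is at most $\|\widehat\Sigma-\Sigma(\gamma^\circ)\|_F$.*

*Proof.* See Appendix C. ∎

### C. Iterative Algorithms

As derived in [1, Section III], the cost $f_{\rm ML}$ has a unique minimizer along each coordinate. With $\Sigma=\Sigma(\gamma)$, it is given by the update
$$\gamma_k\leftarrow\max\left\{0,\ \gamma_k+\frac{a_k^H\Sigma^{-1}(\widehat\Sigma-\Sigma)\Sigma^{-1}a_k}{(a_k^H\Sigma^{-1}a_k)^2}\right\}.$$

**Corollary 2.** *On the event of Theorem 1, cyclic coordinate descent on $f_{\rm ML}$ converges to $\gamma^*$ from every starting point in $\mathbb R_+^N$.*

*Proof.* The sublevel sets are compact, because $f_{\rm ML}(\gamma)\ge(L-1)\log\sigma^2+\log(\|\gamma\|_1+\sigma^2)$. One sweep is a continuous map that strictly decreases the cost unless it starts at a stationary point. Hence every cluster point of the sweeps is stationary, as also shown in [8]. There is only one such point, and each update is continuous and fixes it. ∎

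## IV. Converse Results

### A. Number of Antennas

**Theorem 4.** *Let all active users have LSFC $g$, and let $\mathcal K$ be uniform among the sets of size $K$. Let $L\to\infty$ with $K\ge L^{3/2}\log^6N$ and $K\log(eN/K)=o(L^2)$. Fix $\eta\in(0,1)$ and put*
$$M^*=2\Big(\frac{K+\sigma^2/g}{L}\Big)^2\Big(\sqrt{\log K}+\sqrt{\log N}\Big)^2 .$$

*(i) If $M\ge(1+\eta)M^*$, then for either cost the $K$ largest entries of $\gamma^*$ are exactly those in $\mathcal K$, with probability tending to one.*

*(ii) If $M\le(1-\eta)M^*$, every detector fails to output $\mathcal K$ with probability tending to one, even if it knows $K$ and $g$.*

*Proof.* See Appendix D. ∎

The logarithmic factor is the one familiar from variable selection in the Gaussian sequence model [19]. To first order, exact detection is as hard as if each $\gamma_k^\circ$ were observed separately in Gaussian noise of variance $\tau^2$.

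### B. Number of Active Users

**Theorem 5.** *Let all active users have the same LSFC. Let $N\ge CL^2$ and $C\max\{L,L^2/\ell\}\le K\le N/2$. With probability at least $1-3e^{-L}$, there is a vector $\gamma\ge0$, supported on the inactive users, with $\Sigma(\gamma)=\Sigma^\circ$.*

*Proof.* See Appendix D. ∎

Thus, beyond order $L^2/\ell$, both costs have a global minimizer that misses every active user, even when $\widehat\Sigma=\Sigma^\circ$. This limit concerns random pilots and unknown LSFCs, so it is consistent with [8].

## V. Conclusion

In the regime (1), the non-convexity of the relaxed likelihood does not obstruct coordinate descent. The algorithm supports the largest order of users that the relaxation permits with spherical pilots. In the setting of Theorem 4, it asymptotically needs no more antennas than the optimal detector. We have not proved uniqueness of the stationary point for $K<\kappa^2L^{3/2}\log^6N$, and in that range our results do not supersede [1, Theorem 1]. We also give no convergence rate for coordinate descent. The constants and the power of $\log N$ in (1) have not been optimized.

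## Appendix A: Proof of Theorem 1

We use Theorems 2 and 3, whose proofs are independent of this appendix. The plan is to solve a strongly monotone auxiliary problem on a small box around $\gamma^\circ$, to show that the modifications are inactive at its solution, and then to exclude all other stationary points.

Rescale so that $\lambda=1$, and put
$$\Lambda=\log N,\qquad \rho=\frac{\sqrt{K\log(eN/K)}}{L}\le\sqrt{c_0},\qquad b=10\tau\sqrt\Lambda,\qquad \delta=\Lambda^{3/2}L^{3/4}\sqrt K\,\tau .$$
The constants below do not depend on $c_0$. The symbol $o(\cdot)$ refers to $L\to\infty$, uniformly in the other parameters. The hypotheses give $L^{3/2}\le K\le L^2$, $\Lambda^{12}\le L\le M$, $\tau\le1/K$ and $\kappa L^{3/4}/\sqrt K\le\Lambda^{-3}$. Consequently
$$\begin{gathered}\|\gamma^\circ\|_\infty\le L^{-3/2},\qquad \delta\le\Lambda^{-3/2},\qquad L^{3/2}\tau+Lb=o(\delta),\\ \Lambda\delta\le\rho L^2\tau,\qquad \delta(\|\gamma^\circ\|_\infty+b)\le2b/\Lambda .\end{gathered}\tag{6}$$

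The matrix $\Xi=(\Sigma^\circ)^{-1/2}Y$ is standard complex Gaussian and independent of $A$. Let $F=\Xi\Xi^H/M-I$. We need three standard facts.

**(F1)** For a pilot $a$, a fixed Hermitian $J$ and $u>0$, the Hanson–Wright inequality [20] gives
$$\mathbb P\big(|\langle aa^H-I,J\rangle|>C(\sqrt u\|J\|_F+u\|J\|)\big)\le2e^{-u}.$$

**(F2)** If a set of pairs $(A,\Xi)$ has probability at least $1/2$, then $(A,\Xi)$ lies within Euclidean distance $t$ of it with probability at least $1-2e^{-ct^2}$. This follows by tensorizing the logarithmic Sobolev inequalities for the sphere and the Gaussian measure [21].

**(F3)** Let $P_1,P_2$ be the laws of $M$ independent samples from $\mathcal{CN}(0,\Sigma_1)$ and $\mathcal{CN}(0,\Sigma_2)$. Suppose that $X=\Sigma_2^{-1/2}\Sigma_1\Sigma_2^{-1/2}-I$ has $\|X\|\le1/2$. Then every event $\mathcal S$ satisfies
$$P_1(\mathcal S)^2\le e^{2M\|X\|_F^2}P_2(\mathcal S).$$
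This is Cauchy–Schwarz together with the Gaussian integral $\int(dP_1/dP_2)^2dP_2=\det(I-X^2)^{-M}$.

### 1) A typical event

Let $q_k=(\Sigma^\circ)^{-1/2}a_k$ for ML and $q_k=(\Sigma^\circ)^{1/2}a_k$ for NNLS. Put
$$z_k=\sqrt M\,\frac{q_k^HFq_k}{\|q_k\|_2^2},\qquad \xi_k=\frac{q_k^HFq_k}{L^2}=\frac{\|q_k\|_2^2}{L}\,\tau z_k .$$
Given $A$, each $z_k$ is a normalized sum of $M$ independent centered unit exponentials. Hence $\mathbb Ez_k^4\le9$ and
$$\mathbb P(|z_k|>t)\le2\exp\Big(-\frac{t^2}{2+2t/\sqrt M}\Big).\tag{7}$$

Let $\mathcal E$ be the event that (3)–(5) hold, with $s=K$, and that
$$\|\mathcal A(w)\|\le C(L\|w\|_\infty+\Lambda\|w\|_1)\quad\text{for all }w\in\mathbb R^N,\tag{8}$$
$$\|\Sigma^\circ-I\|\le CL^{-1/4},\qquad \|F\|\le CL^{3/2}\tau,\qquad \|F\|_F\ge cL^2\tau,\qquad \|\xi\|_\infty\le3\tau\sqrt\Lambda.\tag{9}$$

We claim that $\mathbb P(\mathcal E^c)\le Ce^{-cL}+2N^{-2}$. For a set $T$ of columns, $\|A_T\|\le C(\sqrt L+\sqrt{|T|}+t)$ except with probability $2e^{-t^2}$ [22, Theorem 4.6.1]. A union bound with $t^2=L+2|T|\Lambda$ gives $\|A_T\|^2\le C(L+\Lambda|T|)$ for all $T$. Integrating over the level sets of $|w|$ gives (8).

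Bernstein's inequality and a net of the unit sphere give, except with probability $2e^{-L}$,
$$\big\|\mathcal A(\gamma^\circ)-\|\gamma^\circ\|_1I\big\|\le C\big(\sqrt L\|\gamma^\circ\|_2+L\|\gamma^\circ\|_\infty\big).\tag{10}$$
This is the first bound in (9), since $\|\gamma^\circ\|_2^2\le L^{-3/2}$. The second is the usual estimate $\|F\|\le C\sqrt{L/M}$. For the third, take disjoint blocks $\Xi_1,\Xi_2$ of $\lfloor L/2\rfloor$ rows. Except with probability $Ce^{-cL}$, the singular values of $\Xi_2$ exceed $\sqrt M/2$, and the projection of $\Xi_1$ on the row space of $\Xi_2$ has Frobenius norm at least $cL$. Then $\|F\|_F\ge\|\Xi_1\Xi_2^H\|_F/M\ge cL/\sqrt M$. Finally, the first bound in (9) gives $\xi_k=(1+o(1))\tau z_k$, so the fourth follows from (7) with $t=2.5\sqrt\Lambda$.

### 2) The auxiliary problem

Call a Hermitian pair $(S,\Phi)$ *admissible* if $\|S-I\|\le1/\Lambda$ and $\|\Phi\|\le\delta$. For Hermitian $V$ with $\|V\|\le\delta$, define
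$$G_{S,\Phi}(V)=W(V-E)W,\qquad E=S^{1/2}\Phi S^{1/2},$$
where $W=(S+V)^{-1}$ for ML and $W=I$ for NNLS. In the ML case, the derivative in $V$ is
$$U\mapsto WUW-WUW(V-E)W-W(V-E)WUW .$$
Here $\|W-I\|\le C/\Lambda$ and $\|V-E\|\le C\delta$. Thus, for both costs and in each of the operator, Frobenius and nuclear norms,
$$\|G_{S,\Phi}(V)-G_{S,\Phi}(V')-(V-V')\|\le\frac C\Lambda\|V-V'\|.\tag{11}$$
The inverse and the square root are Lipschitz in Frobenius norm near $I$, so also
$$\|G_{S,\Phi}(V)-G_{S',\Phi'}(V)\|_F\le C\delta\|S-S'\|_F+C\|\Phi-\Phi'\|_F.\tag{12}$$

Let $\Pi$ be the Frobenius projection onto $\{\|V\|\le\delta\}$. Extend the map to all Hermitian $V$ by $G_{S,\Phi}(V)=G_{S,\Phi}(\Pi V)+V-\Pi V$. Since $\Pi$ is nonexpansive, (12) and the Frobenius case of (11) hold everywhere. In particular,
$$\langle G_{S,\Phi}(V)-G_{S,\Phi}(V'),V-V'\rangle\ge\tfrac12\|V-V'\|_F^2.\tag{13}$$
For a nonempty compact convex set $\mathcal C$, the map $V\mapsto\operatorname{Proj}_{\mathcal C}(V-G_{S,\Phi}(V))$ is a contraction. Its fixed point is the unique $V\in\mathcal C$ with
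$$\langle G_{S,\Phi}(V),U-V\rangle\ge0\quad\text{for all }U\in\mathcal C.\tag{14}$$

On $\mathcal E$ the pair $(\Sigma^\circ,F)$ is admissible. Write $G=G_{\Sigma^\circ,F}$. Then $a_k^HG(0)a_k=-L^2\xi_k$, and
$$\partial_kf(\gamma^\circ+w)=a_k^HG(\mathcal A(w))a_k\quad\text{whenever }\|\mathcal A(w)\|\le\delta.\tag{15}$$
Let $I_k=[-\min\{\gamma_k^\circ,b\},\,b]$ and $\mathcal B=\prod_kI_k$. From now on, $V$ is the solution of (14) for $G$ and $\mathcal C=\mathcal A(\mathcal B)$, and $v\in\mathcal B$ is any vector with $\mathcal A(v)=V$.

Taking $U=0$ in (14), and using (13) and (5), gives
$$\tfrac12\|V\|_F^2\le L^2\langle\xi,v\rangle,\qquad \|v\|_1\le C\frac{\sqrt K}{L}\|V\|_F.\tag{16}$$
Since $\|\xi\|_\infty\le b$ and $\|v\|_\infty\le b$, it follows on $\mathcal E$ that
$$\|V\|_F\le CL\sqrt K\,b,\qquad \|v\|_1\le CKb,\qquad \|v\|_2\le C\sqrt K\,b,\qquad \|G(V)\|_F\le CL^2b.\tag{17}$$

### 3) The operator norm of the error

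**Lemma 1.** *Fix a constant $C_1$. If $(A,\Xi)$ and $(A',\Xi')$ belong to $\mathcal E$ and are at distance at most $C_1\sqrt L$, then their solutions satisfy $\|V-V'\|_F=o(\delta)$.*

*Proof.* Primes refer to the second realization. Let $\Delta=\mathcal A'-\mathcal A$, $u=v'-v$, $U=\mathcal A(u)$, and $\delta_0=\sqrt{\Lambda K}L^{3/4}b=o(\delta)$. We have
$$\Delta(w)=(A'-A)\operatorname{diag}(w)A'^H+A\operatorname{diag}(w)(A'-A)^H .$$
Applying (8) to the vector $(w_k^2)_k$ therefore gives
$$\|\Delta(w)\|_F\le C\big(L\|w\|_\infty+\sqrt{L\Lambda}\,\|w\|_2\big).\tag{18}$$
Hence $\|\Delta(v')\|_F\le C\delta_0$ and $\|\Delta(\gamma^\circ)\|_F=o(1)$. Since $\|\Xi\|,\|\Xi'\|\le2\sqrt M$, we also have $\|F-F'\|_F\le C\sqrt{L/M}=o(\delta)$. As $V'=V+U+\Delta(v')$, estimates (11) and (12) yield $\|G(V+U)-G'(V')\|_F=o(\delta)$.

The two problems have the same box. So (14) gives $\langle G(V),U\rangle\ge0$ and $\langle G'(V'),U+\Delta(u)\rangle\le0$. With (13) and (17), we get
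$$\begin{aligned}\tfrac12\|U\|_F^2&\le\langle G(V+U)-G'(V'),U\rangle-\langle G'(V'),\Delta(u)\rangle\\&\le o(\delta)\|U\|_F+CL^2b\,\|\Delta(u)\|_F .\end{aligned}$$

Apply (3) with $r=\lfloor L/8\rfloor$, and bound each of the $r-1$ largest entries of $u$ by $2b$. Since $K\ge L^{3/2}$, this gives $\|u\|_2\le C(\|U\|_F+\sqrt\Lambda Kb)/L$. By (18),
$$L^2b\,\|\Delta(u)\|_F\le C\sqrt\Lambda L^{3/2}b\,\|U\|_F+C\Lambda L^{3/2}Kb^2\le C\delta_0\|U\|_F+C\delta_0^2 .$$
Therefore $\|U\|_F=o(\delta)$, and $\|V'-V\|_F\le\|U\|_F+C\delta_0=o(\delta)$. ∎

**Lemma 2.** *On $\mathcal E$, outside an event of probability at most $e^{-L}$,*
$$\|V\|\le\delta/2,\qquad \|V\|_F\le C\rho L^2\tau.\tag{19}$$

*Proof.* Let $t=3\sqrt{\log(eN/K)}$ and $T=\{k:|z_k|>t\}$. By (7) and Cauchy–Schwarz, $\mathbb E\sum_{k\in T}z_k^2\le CNe^{-t^2/8}\le CK$. So with probability at least $3/4$, both $\mathcal E$ and $\|\xi_T\|_2\le C\sqrt K\tau$ hold.

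On that event, decompose $v=x+y$ as in (4). By (16) and $K\ell\le L^2$, we have $\|x\|_2\le C\|V\|_F/L$. Also $\|\xi\|_\infty\|y\|_1\le\tau\|v\|_1$. Hence
$$\langle\xi,v\rangle\le2\tau t\|v\|_1+\|\xi_T\|_2\|x\|_2+\|\xi\|_\infty\|y\|_1\le C\rho\tau\|V\|_F ,$$
and (16) gives $\|V\|_F\le C\rho L^2\tau$.

For a unitary $O$, the map $(A,\Xi)\mapsto(OA,O\Xi)$ preserves both the law and $\mathcal E$. By uniqueness in (14), it sends $V$ to $OVO^H$. Thus every fixed unit vector $h$ satisfies
$$\mathbb E\big[1_{\mathcal E}\|Vh\|_2^2\big]=\frac1L\mathbb E\big[1_{\mathcal E}\|V\|_F^2\big]\le CLKb^2=o(\delta^2).$$
By Markov's inequality, the set
$$\mathcal E_h=\mathcal E\cap\big\{|h^HVh|\le\delta/8,\ \|V\|_F\le C\rho L^2\tau\big\}$$
has probability at least $1/2$.

Let $h$ range over a $1/4$-net of the unit sphere with at most $9^{2L}$ points. By (F2), for a large enough universal $C_1$, the realization is within $C_1\sqrt L$ of every $\mathcal E_h$, except with probability $e^{-L}$. If it also lies in $\mathcal E$, Lemma 1 gives $|h^HVh|\le\delta/4$ on the net, so $\|V\|\le\delta/2$. Lemma 1 also gives $\|V\|_F\le C\rho L^2\tau+\delta$, and $\delta\le\rho L^2\tau$ by (6). ∎

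### 4) Leaving one user out

Define
$$J=G(V)-G(0),\qquad \theta=\frac{\operatorname{tr}J}{L^2},\qquad e_k=v_k-\frac{\langle a_ka_k^H-I,J\rangle}{L^2}.$$

**Lemma 3.** *On the event of Lemma 2, outside a further event of probability at most $N^{-2}$, we have $\|e\|_\infty\le C(\rho+1/\Lambda)b$.*

*Proof.* The idea is to change measure to the model in which the estimated LSFC of user $k$ is the true one.

Fix $k$, write $a=a_k$, and fix $t$ in the grid $I_k\cap(b/\Lambda)\mathbb Z$. Put
$$\Sigma_t=\Sigma^\circ+taa^H,\qquad F_t=\Sigma_t^{-1/2}\widehat\Sigma\,\Sigma_t^{-1/2}-I,\qquad S=\Sigma^\circ-\gamma_k^\circ aa^H .$$
If $(S,F_t)$ is admissible, let $\bar G=G_{S,F_t}$, let $\bar V$ solve (14) for $\bar G$ on $\{\mathcal A(w):w\in\mathcal B,\ w_k=0\}$, and set $\bar J=\bar G(\bar V)-\bar G(0)$. Otherwise set $\bar J=0$. In either case, $\bar J$ is a function of $F_t$ and $(a_j)_{j\ne k}$ only.

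Let $\mathbb P_t$ be the law of $(A,Y)$ when $\gamma_k^\circ$ is replaced by $\gamma_k^\circ+t\ge0$. Under $\mathbb P_t$, the matrix $F_t$ is independent of $A$, so $\bar J$ is independent of $a$. By (F1), the inequality
$$|\langle aa^H-I,\bar J\rangle|\le C\big(\sqrt\Lambda\|\bar J\|_F+\Lambda\|\bar J\|\big)\tag{20}$$
fails with $\mathbb P_t$-probability at most $N^{-810}$.

Condition on any $A$ satisfying the first bound in (9). Then (F3) applies to $\Sigma^\circ$ and $\Sigma_t$ with $\|X\|_F\le2Lb$, and its factor is at most $e^{8ML^2b^2}=N^{800}$. Averaging over $A$ with Jensen's inequality, we find that under the true law, (20) fails on $\mathcal E$ with probability at most $N^{-5}$. There are at most $N(2\Lambda+1)$ pairs $(k,t)$. So, outside an event of probability $N^{-2}$, (20) holds for all of them.

The rest is deterministic. Choose a grid point with $|t-v_k|\le b/\Lambda$, and let $V_-=V-v_kaa^H$ and $\omega=Lb/\Lambda$. By (6), (9) and (19), both $(S,F_t)$ and $(\Sigma_t,F_t)$ are admissible, and $V_-$, $V_-+taa^H$ and $taa^H$ have operator norm at most $\delta$. The definition of $G$ then gives
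$$G(X+taa^H)=G_{\Sigma_t,F_t}(X)\quad\text{for }X\in\{0,V_-\}.$$
By (6), $\delta\|\Sigma_t-S\|_F\le2\omega$. Hence (11) and (12) show that each of
$$G(V)-\bar G(V_-),\qquad G(taa^H)-\bar G(0),\qquad G(taa^H)-G(0)-v_kaa^H$$
has Frobenius norm at most $C\omega$.

Next, (14) gives $\langle G(V),\bar V-V_-\rangle\ge0$ and $\langle\bar G(\bar V),V_--\bar V\rangle\ge0$. By (13),
$$\tfrac12\|V_--\bar V\|_F^2\le\langle\bar G(V_-)-G(V),V_--\bar V\rangle ,$$
so $\|V_--\bar V\|_F\le C\omega$. Combining these estimates,
$$\|J-v_kaa^H-\bar J\|_F\le C\omega.\tag{21}$$
By (11), (19) and (21), we have $\|\bar J\|_F\le C\rho L^2\tau$ and $\|\bar J\|\le C\delta$. In view of (6), the right side of (20) is at most $C\rho L^2b$. Since $\langle aa^H-I,aa^H\rangle=L^2-L$ and $\|aa^H-I\|_F\le L$, we conclude that $|e_k|\le b/L+C\rho b+Cb/\Lambda$. ∎

### 5) Removing the box

Take $c_0$ small and $L_0$ large, so that $\|e\|_\infty\le\tau\sqrt\Lambda$. By (14), $v_k$ is the projection onto $I_k$ of
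$$v_k-\frac{a_k^HG(V)a_k}{L^2}=\xi_k+e_k-\theta.\tag{22}$$

Suppose that $\theta>\|\xi+e\|_\infty$. Then $v\le0$, so $V\preceq0$. The nuclear norm case of (11) gives $\operatorname{tr}J\le\operatorname{tr}V+\frac12\|V\|_*\le0$, which contradicts $\theta>0$. The opposite sign is symmetric. Hence
$$|\theta|\le\|\xi+e\|_\infty\le4\tau\sqrt\Lambda.\tag{23}$$
The quantity (22) therefore has modulus at most $8\tau\sqrt\Lambda<b$, and $\gamma^*:=\gamma^\circ+v$ satisfies
$$\gamma_k^*=\max\{0,\ \gamma_k^\circ+\xi_k+e_k-\theta\}.\tag{24}$$
By (22) and (24), $a_k^HG(V)a_k\ge0$, with equality when $\gamma_k^*>0$. Since $\|V\|\le\delta$, (15) shows that $\gamma^*$ is stationary for $f$. The bounds (2) follow from (23), (24), (16) and (19).

### 6) Uniqueness

Let $\gamma\ge0$ be any stationary point, and put $\Sigma_*=\Sigma(\gamma^*)$. We first show that $\Sigma(\gamma)=\Sigma_*$. For NNLS, this is the uniqueness of the projection onto a convex set.

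For ML, note that $\frac12I\preceq\Sigma_*\preceq2I$. For $\gamma'\ge0$ let $X(\gamma')=\Sigma_*^{-1/2}\Sigma(\gamma')\Sigma_*^{-1/2}-I$, and put
$$X=X(\gamma),\qquad D=(I+X)^{-1}-I,\qquad R=\Sigma_*^{-1/2}\widehat\Sigma\,\Sigma_*^{-1/2}-I .$$
By (9) and (19), $\|R\|\le C\delta=o(1/\Lambda)$. Stationarity of $\gamma$ and the identity $(I+D)X=-D$ give
$$0\ge\langle\nabla f(\gamma),\gamma-\gamma^*\rangle=\langle(I+D)(X-R)(I+D),X\rangle=\|D\|_F^2+\langle R,D+D^2\rangle .$$
Stationarity of $\gamma^*$ gives $\langle R,X(\gamma')\rangle\le0$ for every $\gamma'\ge0$. Therefore
$$(1-\|R\|)\|D\|_F^2\le\|R\|\,\|D+X(\gamma')\|_*\quad\text{for every }\gamma'\ge0 .$$
To conclude that $D=0$, it suffices to find $\gamma'\ge0$ with
$$\|D+X(\gamma')\|_*\le C\Lambda\|D\|_F^2.\tag{25}$$

Let $Q$ be the spectral projector of $X$ for the eigenvalues above $1$, let $r$ be its rank, and let $Q^\perp=I-Q$. The corresponding eigenvalues of $D$ are below $-1/2$, so $r\le4\|D\|_F^2$. Fix a small universal $c_1>0$. If $r\ge c_1L/\Lambda$, then $\gamma'=\gamma^*$ works, because $\|D\|_*\le\sqrt L\|D\|_F\le C\sqrt\Lambda\|D\|_F^2$.

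Suppose that $r<c_1L/\Lambda$. Put $\tilde a_k=\Sigma_*^{-1/2}a_k$ and $T=\{k:\|Q\tilde a_k\|_2^2>L/4\}$. By (8),
$$|T|L/4\le\sum_{k\in T}\|Q\tilde a_k\|_2^2\le Cr(L+\Lambda|T|).$$
For small $c_1$, this gives $|T|\le Cr$. Obtain $\gamma'$ from $\gamma$ by setting the entries in $T$ to zero. For $k\notin T$ we have $\|Q^\perp\tilde a_k\|_2^2\ge L/4$, while
$$\sum_k\gamma_kQ^\perp\tilde a_k\tilde a_k^HQ^\perp\preceq Q^\perp(I+X)Q^\perp\preceq2I .$$
Taking norms and traces gives $\|\gamma'\|_\infty\le8/L$ and $\|\gamma'\|_1\le8$. By (8), $\|X(\gamma')\|\le C\Lambda$.

Now write $D+X(\gamma')=B_1+B_2$, where
$$B_1=Q^\perp(D+X)=Q^\perp D^2(I+X),\qquad B_2=Q(D+X)-\sum_{k\in T}\gamma_k\tilde a_k\tilde a_k^H .$$
Then $\|B_1\|_*\le2\|D\|_F^2$, and $B_2$ has rank at most $r'=r+|T|\le Cr$. Apply the triangle inequality for the sum of the $r'$ largest singular values to $B_2=D+X(\gamma')-B_1$. This gives
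$$\|B_2\|_*\le\sqrt{r'}\|D\|_F+Cr'\Lambda+\|B_1\|_*\le C\Lambda\|D\|_F^2 ,$$
which proves (25). Hence $\Sigma(\gamma)=\Sigma_*$.

It remains to show, for either cost, that $\gamma=\gamma^*$. A nonzero Hermitian form vanishes only on a null subset of the sphere. So, almost surely, any $L^2$ of the matrices $a_ka_k^H$ form a basis of the Hermitian matrices. If $\gamma\ne\gamma^*$, then $\mathcal A(\gamma-\gamma^*)=0$ forces the union of the two supports to have more than $L^2$ elements. Stationarity gives $a_k^HG(V)a_k=0$ on this union, so $G(V)=0$. But then (9), (11) and (19) give
$$cL^2\tau\le\|G(0)\|_F\le2\|V\|_F\le C\rho L^2\tau ,$$
which is false for small $c_0$.

The total failure probability is at most $Ce^{-cL}+3N^{-2}\le1/N$. ∎

## Appendix B: Proof of the One-Sided Estimate, Theorem 2

Write $a_k=\sqrt L\,g_k/\|g_k\|_2$ with independent $g_k\sim\mathcal{CN}(0,I)$, and let $\mathcal G(w)=\sum_kw_kg_kg_k^H$. Except with probability $e^{-cL}$, all $\|g_k\|_2^2$ lie in $[L/2,2L]$. On this event, passing from $\mathcal A$ to $\mathcal G$ rescales each entry of $v$ by a factor in $[1/2,2]$. It therefore suffices to prove (3) for $\mathcal G$. Put $n=\lfloor L/2\rfloor$ and $q=\lfloor n/4\rfloor$, and fix $1\le r\le L/8$.

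**A fixed vector.** Let $\beta=\sigma_{r-1}(w)_2>0$. We claim that
$$\mathbb P\big(\|\mathcal G(w)\|_F\le cL\beta\big)\le e^{-qr}.\tag{26}$$

First, $\sum_k\min\{1,rw_k^2/\beta^2\}\ge r$. Indeed, either at least $r$ terms equal one, or the terms outside the $r-1$ largest are untruncated and sum to $r$. So there is $p\in[0,1]^N$ with $\sum_kp_k=r$ and $p_k\le rw_k^2/\beta^2$.

Let $B$ and $D$ be the first and the next $n$ rows of $[g_1,\dots,g_N]$. They are independent, and $B\operatorname{diag}(w)D^H$ is a block of $\mathcal G(w)$. Set $\mu=2e^2/n$. Integrating over $B$, and then lowering the weights and the exponent, gives
$$\mathbb E\exp\Big(-\frac{\mu r}{\beta^2}\|\mathcal G(w)\|_F^2\Big)\le\mathbb E\det\Big(I+\frac{\mu r}{\beta^2}D\operatorname{diag}(w)^2D^H\Big)^{-n}\le\mathbb E\det\big(I+\mu D\operatorname{diag}(p)D^H\big)^{-q}.$$
The last expression is convex and symmetric in $p$. On the polytope $\{p\in[0,1]^N:\sum_kp_k=r\}$, it is thus largest at the indicator of $\{1,\dots,r\}$. There it is at most $\mu^{-qr}\mathbb E\det(D_r^HD_r)^{-q}$, where $D_r$ is an $n\times r$ complex Gaussian matrix.

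By Gram–Schmidt, this determinant is a product of independent Gamma variables with shapes $j=n-r+1,\dots,n$. Each has negative $q$-th moment $\Gamma(j-q)/\Gamma(j)\le(j-q)^{-q}\le(n/2)^{-q}$. The expectation is therefore at most $e^{-2qr}$. Markov's inequality gives $\mathbb P(\|\mathcal G(w)\|_F^2\le q\beta^2/\mu)\le e^{-qr}$, which proves (26).

**All vectors.** Let $m=\lfloor c_2rL/\log(eN/(rL))\rfloor$, and let $\mathcal W$ be the set of averages of $m$ signed coordinate vectors. For a small universal $c_2$,
$$|\mathcal W|\le(3eN/m)^m\le e^{qr/2},$$
and $m\ge1$ because $N\le e^{cL}$. By (26) and a union bound, except with probability $e^{-cL}$ we have $\sigma_{r-1}(w)_2\le C\|\mathcal G(w)\|_F/L$ for every $r$ and every $w$ in the corresponding $\mathcal W$.

Fix a realization on which this holds and all $\|g_k\|_2^2\le2L$. Let $\|v\|_1=1$. Draw $m$ independent indices with probabilities $|v_k|$, and let $w$ be the average of the corresponding coordinate vectors, with the signs of $v$. Then $\mathbb Ew=v$, $\mathbb E\|w-v\|_2^2\le1/m$ and $\mathbb E\|\mathcal G(w-v)\|_F^2\le4L^2/m$. Hence some $w\in\mathcal W$ satisfies
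$$\|w-v\|_2^2+L^{-2}\|\mathcal G(w-v)\|_F^2\le5/m .$$
Since $\sigma_{r-1}(\cdot)_2$ is $1$-Lipschitz, $\sigma_{r-1}(v)_2\le C\|\mathcal G(v)\|_F/L+C/\sqrt m$. This proves (i).

**The decomposition.** Among the powers of two up to $L/8$, let $r$ be the smallest for which the second term in the bracket of (3) is at most the first. If there is none, take the largest. Let $y$ consist of the $r-1$ largest entries of $v$ in modulus, and let $x=v-y$. In both cases, (3) gives the bound on $\|x\|_2$.

For each power of two $j<r$, the second term in (3) dominates. The entries of ranks $j,\dots,2j-1$ then have $\ell_1$-norm at most
$$\sqrt j\,\sigma_{j-1}(v)_2\le C\sqrt{\log N/L}\,\|v\|_1 .$$
Summing over at most $\log_2L$ values of $j$ proves (ii). ∎

## Appendix C: Proof of the Uniform Guarantee for NNLS, Theorem 3

Let $v=\gamma-\gamma^\circ$ and $V=\mathcal A(v)$, and let $T$ index the $s$ largest entries of $\gamma^\circ$. We have $\sum_kv_k=\operatorname{tr}V/L\le\|V\|_F/\sqrt L$ and $v_k\ge-\gamma_k^\circ$. Hence
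$$\|v\|_1=\sum_kv_k+2\sum_k\max\{-v_k,0\}\le\frac{\|V\|_F}{\sqrt L}+2\|v_T\|_1+2\sigma_s(\gamma^\circ)_1 .$$
By (4) and the hypotheses, with $c$ small enough,
$$\|v_T\|_1\le\sqrt s\|x\|_2+\|y\|_1\le C\frac{\sqrt s}{L}\|V\|_F+\frac14\|v\|_1 .$$
Rearranging gives (5). For an NNLS solution, $\Sigma(\gamma)$ is the projection of $\widehat\Sigma$ onto a closed convex set containing $\Sigma(\gamma^\circ)$. The last claim follows because projections are nonexpansive. ∎

## Appendix D: Proofs of Theorems 4 and 5

### 1) Proof of Theorem 4

Condition on $\mathcal K$ and use the notation of Appendix A. Here $\kappa=1$ and $\rho\to0$. Put $s_K=\sqrt{2\log K}$ and $s_N=\sqrt{2\log N}$, so that
$$g=\tau(s_K+s_N)\sqrt{M/M^*}.$$

*Achievability.* By (7) and Lemma 3, with probability tending to one,
$$\|\xi+e\|_\infty\le(1+o(1))\tau s_N,\qquad \min_{k\in\mathcal K}(\xi_k+e_k)\ge-\tau s_K-o(\tau s_N).$$
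If $M\ge(1+\eta)M^*$, every active $k$ therefore satisfies $g+\xi_k+e_k>\|\xi+e\|_\infty\ge\theta$, where we used (23). By (24), $\gamma_k^*$ is positive and exceeds every inactive entry.

*Converse.* A detector can discard antennas, so we may assume $M=\lfloor(1-\eta)M^*\rfloor$. For large $L$, we then have $M\ge(K/L)^2$ and $g\le b$. Under the uniform prior, the optimal detector minimizes $f_{\rm ML}(g1_T)$ over the sets $T$ of size $K$. It suffices to show that exchanging one active and one inactive user lowers this cost.

Given $A$, the vector $z$ is a normalized sum of $M$ i.i.d. vectors whose coordinates are centered unit exponentials. Its correlations are $|q_j^Hq_k|^2/(\|q_j\|_2^2\|q_k\|_2^2)$. With probability tending to one they are uniformly $o(1)$ for $j\ne k$, by the first bound in (9) and the estimate $\max_{j\ne k}|a_j^Ha_k|\le C\sqrt{L\Lambda}$.

For sums of this kind, with unit variances and uniformly sub-exponential coordinates, [23, Proposition 2.1] states that the probability of every hyperrectangle differs by at most $C(\log^7(NM)/M)^{1/6}$ from its value under the Gaussian law with the same covariance. This is $o(1)$, because $M\ge L\ge\Lambda^{12}$.

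By Slepian's inequality, the maximum of $n\to\infty$ standard Gaussians with correlations $o(1)$ is at least $(1-o(1))\sqrt{2\log n}$ with probability tending to one. Apply this to the inactive coordinates and to the negatives of the active ones. With probability tending to one, there are $i\in\mathcal K$ and $j\notin\mathcal K$ with
$$\xi_j-\xi_i\ge(1-o(1))\tau(s_K+s_N)\ge\frac{1-o(1)}{\sqrt{1-\eta}}\,g .$$

The exchange adds $U=g(a_ja_j^H-a_ia_i^H)$ to the covariance. We have $\|U\|\le Lb\le\delta$ and $\|U\|_F^2\le2g^2L^2$. By (15) and (11), the cost changes by
$$\int_0^1\langle G(tU),U\rangle\,dt\le-gL^2(\xi_j-\xi_i)+(1+o(1))g^2L^2<0 .$$
So the optimal detector fails with probability tending to one. ∎

### 2) Proof of Theorem 5

We use the $\varepsilon$-net theorem to place a point in a random cone, as Naszódi [24] did for random polytopes.

Let $B=K^{-1}\sum_{k\in\mathcal K}a_ka_k^H$. Estimate (10) holds for any fixed non-negative weights. So, except with probability $2e^{-L}$, we have $\|B-I\|\le C\sqrt{L/K}\le1/2$, and hence $\|B-I\|_F^2\le CL^2/K$. Fix such active pilots.

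Let $U\ne0$ be Hermitian with $\langle U,B\rangle\ge0$, and let $x\sim\mathcal{CN}(0,B)$. The variable $\zeta=x^HUx-\langle U,B\rangle$ is a linear combination of independent centered exponentials, so $\mathbb E\zeta^4\le9(\mathbb E\zeta^2)^2$. By Hölder's inequality and Cauchy–Schwarz,
$$\tfrac13(\mathbb E\zeta^2)^{1/2}\le\mathbb E|\zeta|=2\,\mathbb E\max\{\zeta,0\}\le2\big(\mathbb E\zeta^2\cdot\mathbb P(\zeta>0)\big)^{1/2}.$$
Thus $\mathbb P(x^HUx>0)\ge1/36$. This event depends only on the direction of $x$. By (F3) with one sample, an inactive pilot $a$ therefore satisfies
$$\mathbb P(a^HUa>0)\ge\alpha:=36^{-2}e^{-CL^2/K}.$$

Open half-spaces through the origin in the space of Hermitian matrices have VC dimension $d=L^2$. By the $\varepsilon$-net theorem [25], $Cd\,\alpha^{-1}\log(2/\alpha)$ independent samples meet every such half-space of probability at least $\alpha$, except with probability $e^{-d}$. If the constant in the theorem is large enough, this number is at most $N/2\le N-K$.

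Consequently, no $U$ can satisfy both $\langle U,B\rangle>0$ and $a_j^HUa_j\le0$ for all $j\notin\mathcal K$. By Farkas' lemma, $B$ is a non-negative combination of the matrices $a_ja_j^H$ with $j\notin\mathcal K$. The same then holds for $\mathcal A(\gamma^\circ)$, which is a positive multiple of $B$. ∎
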